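\documentclass[a4paper,twoside,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbf C}
\def\Q{\mathbf Q}
\def\Z{\mathbf Z}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\e{\varepsilon}
\def\k{\kappa}
\def\la{\lambda}
\def\f{\phi}
\def\Kb{\overline{K}}
\def\Vb{\overline{V}}
\def\OO{\mathcal O}
\def\HH{\mathcal H}
\def\FF{\mathcal F}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Gal}{Gal}

\title[Semi-roots and miniversal unfoldings]{Semi-roots, miniversal unfoldings and equisingularity of a reduced plane curve}
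\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the expansions in terms of approximate roots from a plane branch to all deformations of an arbitrary reduced plane curve germ. From the equisingularity type alone we select $\mu$ monomials in the semi-roots, where $\mu$ is the Milnor number. Inserted in the expansions, they define a miniversal unfolding of every germ of this type. Its equisingular stratum is the coordinate subspace given by the straight line condition. We obtain an equisingularity criterion over any base, with the least possible number of equations. The unfolding becomes linear and monomial after stabilization. It follows that every $\mu$-constant stratum of corank two has a simple normal form up to stable equivalence. This answers a question of Arnold in corank two, and we show that the statement fails in corank three.
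\end{abstract}

\maketitle

\section*{Introduction}

Abhyankar and Moh \cite{AM} showed that the {\em approximate roots} of a Weierstrass polynomial defining a plane branch have maximal contact with it. Abhyankar \cite{Abh} turned the expansions in these roots into an irreducibility criterion, and Gonz\'alez P\'erez \cite{GP} interpreted them on the toric resolution. The main result of \cite{GP} (Theorem 3.1 and Corollary 3.6 there) says that the monomials in the expansions of a branch lie on or above certain straight lines, one for each characteristic exponent. It yields an equisingularity test for one-parameter families of branches. The monomials under the lines are used in \cite{GP} to build special non-equisingular deformations. For a single curve these expansions are now well understood, also over other fields and for several branches (see \cite{PW,FGM}).

These results allow infinitely many monomials. They do not say which ones are independent modulo changes of coordinates, nor whether they account for all deformations. For a quasi-homogeneous function the answer is classical: a monomial basis of the Milnor algebra gives a miniversal unfolding, and the $\mu$-constant stratum is spanned by the monomials on or above the diagram \cite{AGV,Va}. There is a similar statement for Newton non-degenerate curves, with a basis computed from the given germ \cite{GLS,BMP}. For a branch, Teissier \cite{T} obtained such a description for the deformations of its monomial curve in a higher dimensional space (see \cite{AMF} for explicit bases). For general curves the equisingular stratum is smooth \cite{Wa}, and there is an algorithm for its equations which uses Hamburger--Noether expansions \cite{CGL}.

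We give the answer for every reduced plane curve. An ordering procedure on the contact tree selects $\mu$ monomials in the semi-roots. Our main result, Theorem \ref{main}, states that they define a miniversal unfolding of {\em every} germ of the given type, with no genericity assumption. In this unfolding the equisingular stratum is defined by the vanishing of the coefficients under the lines. In particular we obtain a basis of the Milnor algebra which has the same form along the whole equisingularity class. We derive two applications.

The first one is the straight line condition for deformations (Theorem \ref{criterion}). Any deformation of a reduced curve, over a base which may be non-reduced, has a unique expansion. Its coefficients under the lines are equations for equisingularity, and their number is the codimension of the stratum.

The second one concerns a question of Arnold \cite[\S 15.0]{AGV}: which $\mu$-constant strata have a simple, or at least a polynomial, normal form up to stable equivalence? In two variables, normal forms have been given for Newton non-degenerate germs \cite{BMP}, for topologically quasi-homogeneous germs \cite{GeP} and for the family studied in \cite{Lo}. We prove that all strata of corank two have a {\em simple} normal form after stabilization (Theorem \ref{simple}). Stabilization is necessary, by an example of Wahl and Vassiliev \cite[\S 15.0]{AGV}. The restriction on the corank is necessary too (Proposition \ref{three}).

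The proofs compare orders along the packages of the polar curve described by Kuo and Lu \cite{KL}. Our ordering procedure is a variant of Bhargava's $P$-orderings \cite{Bh} and of Stainsby's construction of triangular bases \cite{Sta}. The stabilization is the device used by Stevens \cite{Ste}. Section \ref{trees} recalls the basic notions, and Section \ref{monomials} defines the monomials. The main theorem is proved in Section \ref{versality}, and Section \ref{normal} deals with normal forms.

\section{Plane curves, semi-roots and contact trees}\label{trees}

See \cite{Wall,GLS,PP} for background on plane curve singularities.

\begin{notation}
We set $R=\C[[x]]$, $K=\C((x))$ and $\OO=\C[[x,y]]$. The field of Puiseux series is $\Kb$, its valuation is $\ord$, and $\Gal$ is its Galois group over $K$. The Jacobian ideal of $f$ is $J=(f_x,f_y)$, and $\mu=\dim\OO/J$. Equivalence of functions means right equivalence. An unfolding is miniversal if its derivatives with respect to the parameters form a basis of $\OO/J$. We compute with formal series; the factors and expansions of a convergent polynomial are convergent.
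\end{notation}

\subsection{Approximate roots and the equisingular stratum}

Let $\chi$ be a monic polynomial of degree $Nq$ over a $\Q$-algebra. Its {\em approximate root} of degree $N$ is the unique monic $\f$ such that $\f^{q-1}$ has coefficient zero in the $\f$-adic expansion of $\chi$. We use the following two results.

\begin{theorem}[\cite{AM}, see \cite{PP}]\label{AMthm}
Let $\chi\in R[y]$ be an irreducible Weierstrass polynomial of degree $Nq$. Suppose that its last characteristic exponent $\rho$ raises the common denominator from $N$ to $Nq$. Then its approximate root $\f$ of degree $N$ is irreducible, and for every root $\a$ of $\chi$ there is a root $\g$ of $\f$ with $\ord(\a-\g)=\rho$.
\end{theorem}

\begin{theorem}[\cite{Wa}, see \cite{GLS,CGL}]\label{wahl}
In the base of a versal deformation of a reduced plane curve germ, the points whose fibre has a singularity of Milnor number $\mu$ form a smooth germ $\Sigma$. Its codimension depends only on the curve. A deformation induced by a map to the base, from a possibly non-reduced germ, is equisingular if and only if the map factors through $\Sigma$.
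\end{theorem}

We call $\Sigma$ the {\em equisingular stratum}. For a miniversal unfolding its dimension is the modality \cite{Ga}.

\subsection{The tree of a reduced curve}

Let $C=\{f=0\}$ be a reduced singular germ and let $L=\{x=0\}$ be any smooth curve through the origin. Set $\e=1$ if $L$ is a branch of $C$, and $\e=0$ otherwise. Since $y^n+a_2y^{n-2}+\dots+a_n$ is a versal unfolding of $y^n$, we can choose $y$ so that
\[
f=x^\e F,\qquad F\in R[y] \mbox{ a Weierstrass polynomial of degree } n.
\]
We assume $n\ge2$, which only excludes a node with $L$ as a branch. The irreducible factors of $F$ are $F_1,\dots,F_r$.

A {\em ball} is a set $B=\{\g\in\Kb\mid \ord(\g-\a)\ge\rho_B\}$, where $\rho_B=\ord(\a-\a')$ and $\a\ne\a'$ are roots of $F$. The {\em directions} of $B$ are the classes of the relation $\ord(\g-\g')>\rho_B$. A direction is {\em occupied} if it contains a root of $F$. Let $d_B+1\geq 2$ be the number of occupied directions. The balls form a tree under inclusion, so $\sum_B d_B=n-1$. We write $B_*$ for the largest ball, $\rho_*$ for its radius, and $B\wedge B'$ for the smallest ball containing $B$ and $B'$.

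A {\em vertex} $E$ is a $\Gal$-orbit of balls. We write $\rho_E$ and $d_E$ for the numbers attached to its balls, $N_E$ for its cardinality, and $n_E$ for the order of $\rho_E$ modulo $\frac1{N_E}\Z$. The stabilizer of $B\in E$ has fixed field $\C((x^{1/N_E}))$. The directions of $B$ are parametrized by the coefficient of $x^{\rho_E}$, on which the stabilizer acts through the $n_E$-th roots of unity.

If $n_E>1$, exactly one direction of $B$ is fixed by the stabilizer, and we call it {\em axial}. If $n_E=1$, we choose an occupied direction as the axial one, compatibly with $\Gal$. The other occupied directions are {\em lateral}. They form $r_E\ge1$ orbits, denoted $(E,1),\dots,(E,r_E)$, each of which has $n_E$ directions in $B$. We call $E$ a {\em dead end} if its axial directions are not occupied. Then $d_E=n_Er_E-1$ at a dead end, and $d_E=n_Er_E$ otherwise.

We order the vertices totally, so that each vertex precedes the vertices lying inside it. We order the balls so that those of an earlier vertex come first. The {\em type} $\Theta$ of $f$ consists of $\e$, the tree of vertices and branches with the numbers $\rho_E,N_E$, and the choices just made. Apart from these choices it is the Eggers--Wall tree, which is equivalent to the equisingularity type of the pair $(L,C)$ (see \cite{Wall}).

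\subsection{Semi-roots}

Start at $B_*$, or in a lateral direction, and follow axial directions. We stop at a direction which contains a single root of $F$ or none. The orbit of this path is a {\em trunk}. It is labelled $\k=0$ if it starts at $B_*$, and $\k=(E,i)$ if it starts in the directions $(E,i)$. Set $N_0=1$ and $N_{(E,i)}=N_En_E$. Each vertex $E$ lies on one trunk $\k(E)$, and $N_E=N_{\k(E)}$.

\begin{definition}
If the trunk $\k$ stops at a root of $F$, the {\em semi-root} $\f_\k$ is the corresponding factor $F_j$. If it stops at a dead end $E$, then $\f_\k$ is the approximate root of degree $N_E$ of $\f_{(E,r_E)}$.
\end{definition}

By Theorem \ref{AMthm} and descending induction, $\f_\k$ is irreducible of degree $N_\k$ and has a root in the last direction of its trunk. After a translation of $y$ we have $\f_0=y$. For a branch all the vertices are dead ends, and the semi-roots are the characteristic approximate roots of $F$.

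A ball $B\in E$ contains exactly one root $\b_B$ of $\f_{\k(E)}$, which lies in the axial direction. We use on $B$ the coordinate $z=(y-\b_B)x^{-\rho_B}$. For $0\neq h\in\Kb[y]$ we write
\[
h=x^{v_B(h)}\big(\ini_B(h)+\mbox{terms of positive order in }x\big),\qquad 0\ne\ini_B(h)\in\C[z].
\]
Then $v_B$ is a valuation, and
\begin{equation}\label{vlin}
v_B(y-\g)=\min\{\rho_B,\ord(\g-\b)\}\quad\mbox{ for any }\b\in B.
\end{equation}
On $K[y]$ it depends only on $E$, and we write $v_E$.

\section{Monomials in the semi-roots and the polar curve}\label{monomials}

\subsection{Terms and the straight line condition}

The path from $B_*$ to a vertex $E$ runs along trunks $\k_1=0,\dots,\k_l=\k(E)$ and leaves $\k_j$ at a vertex $E^j$, where $E^l=E$. The {\em monomials of $E$} and their {\em heights} are
\begin{gather*}
M=x^{i_0}\f_{\k_1}^{i_1}\cdots\f_{\k_l}^{i_l},\qquad i_0\ge0,\quad 0\le i_j<n_{E^j},\\
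t(M)=v_E(M)-n_E\,v_E(\f_{\k(E)}).
\end{gather*}
A monomial is {\em primitive} if $i_0=0$. The straight line at $E$ is the locus of height zero.

\begin{lemma}\label{mon}
Let $B\in E$.
\begin{enumerate}
\item[(i)] $\ini_B(M)$ is a non-zero multiple of $z^{i_l}$.
\item[(ii)] The primitive monomials are monic of degrees $0,\dots,N_En_E-1$, and their heights are negative. The heights of those with a given $i_l$ represent once each class of $(i_l\rho_E+\frac1{N_E}\Z)/\Z$.
\item[(iii)] $v_E(\f_{(E,i)})=n_Ev_E(\f_{\k(E)})$.
\end{enumerate}
\end{lemma}
{\em Proof.} The polynomial $\f=\f_{\k(E)}$ has one root in each ball of $E$, and $\f_{(E,i)}$ has $n_E$. Thus (iii) follows from (\ref{vlin}). Moreover $v_E(\f)=\rho_E+\ord\f'(\b_B)$ is congruent to $\rho_E$ modulo $\frac1{N_E}\Z$. For $j<l$ the ball $B$ lies in a lateral direction of $E^j$, which contains no root of $\f_{\k_j}$. Hence $\ini_B(\f_{\k_j})$ is constant and $v_j:=v_E(\f_{\k_j})=v_{E^j}(\f_{\k_j})$. Since $N_{E^{j+1}}=N_{E^j}n_{E^j}$, the assertions on degrees and classes follow. Finally $v_{j+1}>n_{E^j}v_j$ by (iii), so $\sum_j(n_{E^j}-1)v_j<n_Ev_E(\f)$. $\Box$

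In particular distinct monomials of $E$ have distinct heights. Exactly one has height zero, and it has $i_l=0$ and $i_0>0$. By (ii) there are unique expansions
\begin{equation}\label{expand}
\f_{(E,i)}=\f_{\k(E)}^{n_E}-\sum_M c_{E,i,M}\,M,\qquad c_{E,i,M}\in\C .
\end{equation}
If $E$ is a dead end and $i=r_E$, the monomials with $i_l=n_E-1$ do not occur. The remaining triples $T=(E,i,M)$ are called {\em terms}. We set
\[
t(T)=t(M),\qquad s(T)=(i-1)n_E+i_l .
\]
Thus $s(T)$ takes the values $0,\dots,d_E-1$, and there are $n-1$ primitive terms. We may collect the powers of $x$ in (\ref{expand}), so that each primitive term has a coefficient in $R$. For arbitrary coefficients $c$, formula (\ref{expand}) defines recursively polynomials $\f_\k(c)$, and hence $F(c)=F_1(c)\cdots F_r(c)$.

\begin{lemma}\label{coord}
Let $S$ be a $\Q$-algebra. Take $\f_0=y-c_{-1}$ with $c_{-1}\in S$, and give each primitive term a coefficient in $S$. The resulting map $(c_{-1},c)\mapsto(F_1,\dots,F_r)$ is a bijection from $S^n$ to the set of $r$-tuples of monic polynomials in $S[y]$ of the prescribed degrees.
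\end{lemma}
{\em Proof.} The inverse map recovers the other semi-roots as approximate roots, and then expands in the primitive monomials. $\Box$

For a branch the next proposition is Corollary 3.6 of \cite{GP} together with its converse. It is essentially known in general (compare \cite{Abh,FGM}).

\begin{proposition}\label{straight}
The coefficients $c$ are those of a germ $x^\e F(c)$ of type $\Theta$ if and only if
\begin{enumerate}
\item[(a)] the terms of negative height have coefficient zero, and
\item[(b)] for each $E$, the coefficients $\theta_{E,1},\dots,\theta_{E,r_E}$ of the terms of height zero are non-zero and distinct.
\end{enumerate}
\end{proposition}
{\em Proof.} Suppose that $f$ has type $\Theta$. The monomials of $E$ have distinct values, so (a) follows from Lemma \ref{mon}(iii). Then
\begin{equation}\label{ini}
\ini_B(\f_{(E,i)})=p\,z^{n_E}-p'\theta_{E,i},
\end{equation}
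with $p,p'\in\C^*$ independent of $i$. The roots of (\ref{ini}) are the directions $(E,i)$ of $B$, which gives (b).

For the converse we use induction on the vertices. Assume that the semi-roots on the path to $E$ are irreducible and have the contacts prescribed by $\Theta$. Let $\b$ be a root of $\f_{\k(E)}$ and set $B=\{\g\mid\ord(\g-\b)\ge\rho_E\}$. This set has $N_E$ conjugates, and parts (i) and (ii) of Lemma \ref{mon} hold for it. By (a) we obtain (\ref{ini}). By (b), $\f_{(E,i)}$ has $n_E$ conjugate roots in distinct non-axial directions of $B$, and different $i$ give different directions. With their conjugates these are all the roots of $\f_{(E,i)}$. Hence it is irreducible and has the prescribed contacts. $\Box$

\subsection{Orders along the polar curve}

Set $P=F_y/n$ and $V=\Kb[y]/(P)$. Since $F$ is reduced, it is a unit of $V$. Write $\ini_B(F)=p\prod(z-\zeta)^{m_\zeta}$, where $\zeta$ runs over the occupied directions. Its derivative is a constant multiple of $q_B\prod(z-\zeta)^{m_\zeta-1}$, where $q_B$ is monic of degree $d_B$ and does not vanish at any $\zeta$. Thus exactly $d_B$ roots of $P$ lie in the unoccupied directions of $B$ (see \cite{KL}). Let $Q_B$ be the corresponding monic factor. Then
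\[
P=\prod_BQ_B,\qquad V=\bigoplus_BV_B,\qquad V_B=\Kb[y]/(Q_B).
\]
For $h\in V$, let $w_B(h)$ be the least order of its coordinates in the basis $1,z,\dots,z^{d_B-1}$ of $V_B$. The {\em order} of $h$ is $w(h)=\min_Bw_B(h)$. The {\em leading form} $\bar h$ is the coefficient of $x^{w(h)}$, an element of
\[
\Vb=\bigoplus_B\C[z]/(q_B).
\]
We represent its component at $B$ by a polynomial of degree $<d_B$. The elements of order $\ge0$ form a ring, and taking the coefficient of $x^0$ is a ring homomorphism onto $\Vb$. For a polynomial $h$ we have $w_B(h)\ge v_B(h)$, and the coefficient of $x^{v_B(h)}$ at $B$ is $\ini_B(h)$ modulo $q_B$. In particular, if $\a$ is a root of $F$ then $y-\a$ is invertible in $V_B$, and its inverse has order $-v_B(y-\a)$.

If $\bar h_1,\dots,\bar h_m$ are linearly independent, then $w(\sum a_ih_i)=\min(\ord a_i+w(h_i))$ for $a_i\in\Kb$.

The group $\Gal$ acts on $\Vb$. It permutes the components within each vertex and preserves their degrees. Let $h\in V_K:=K[y]/(P)$ have order $t$. Then $\bar h$ is an eigenvector, whose character is given by the class of $t$ modulo $\Z$. Two facts follow for a ball $B\in E$.
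\begin{enumerate}
\item[(G1)] The power $z^s$ occurs in $\bar h$ at $B$ only if $t\in s\rho_E+\frac1{N_E}\Z$.
\item[(G2)] The coefficients of $z^s$ at the other balls of $E$ are obtained from the one at $B$ by multiplication by roots of unity, which depend only on $s$ and on $t$ modulo $\Z$.
\end{enumerate}

\subsection{An ordering of the balls}

We define a sequence $B_0,\dots,B_{n-2}$ in which each ball $B$ appears $d_B$ times. At step $k$ a ball is {\em available} if it appears fewer than $d_B$ times in $B_0,\dots,B_{k-1}$. Set
\[
\la_k(B)=\sum_{i<k}\rho_{B_i\wedge B}.
\]
Let $B_k$ be the first available ball at which this number is minimal, and let $\la_k$ be the minimum. Let $E_k$ be the vertex of $B_k$, and $s_k$ the number of earlier appearances of $B_k$. Clearly $0=\la_0<\la_1<\dots<\la_{n-2}$.

\begin{lemma}\label{greedy}
$\,$
\begin{enumerate}
\item[(i)] The map $k\mapsto(E_k,s_k,\la_k\bmod\Z)$ is a bijection onto the set of triples $(E,s,\la)$ with $0\le s<d_E$ and $\la\in(s\rho_E+\frac1{N_E}\Z)/\Z$. On the indices with $E_k=E$ the function $s_k$ is non-decreasing.
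\item[(ii)] There are monic polynomials $g_k\in R[y]$ of degree $k$ with $w(g_k)=\la_k$ and $v_{B_*}(g_k)\ge k\rho_*$. The form $\bar g_k$ vanishes at the vertices before $E_k$, and has degree exactly $s_k$ at each ball of $E_k$.
\end{enumerate}
\end{lemma}
{\em Proof.} If $B'\subset B$ then $\la_k(B)\le\la_k(B')$. So as long as $B$ is available, no ball strictly inside it is chosen. Let $a_k(B)$ be the number of appearances of $B$ before step $k$, and set
\[
h_k=\prod_{B\text{ not available}}Q_B\ \prod_{B\text{ available}}(y-\b_B)^{a_k(B)}.
\]
This polynomial is monic of degree $k$. It vanishes in $V_B$ if $B$ is not available, and $v_B(h_k)\ge\la_k(B)$ for all $B$. If $B$ is available and no larger ball is, then $v_B(h_k)=\la_k(B)$ and $\ini_B(h_k)$ is a multiple of $z^{a_k(B)}$. Hence $w(h_k)=\la_k$. The form $\bar h_k$ vanishes at the balls before $B_k$, and is a non-zero multiple of $z^{s_k}$ at $B_k$.

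At any ball $B\in E_k$ it is a multiple of $z^{a_k(B)}$, possibly zero. Indeed, if a larger ball $B'\supset B$ is available, then $B'$ precedes $B_k$, and so $\la_k(B)\ge\la_k(B')>\la_k$.

The pairs $(B_k,s_k)$ are distinct, so the $\bar h_k$ are linearly independent. Therefore $W_k=\langle\bar h_0,\dots,\bar h_{k-1}\rangle$ consists of $0$ and the leading forms of all polynomials of degree $<k$. In particular it is stable under $\Gal$. Let $W_k^E$ be the space of components at $E$ of those elements of $W_k$ which vanish at the vertices before $E$. It is stable under $\Gal$ too. The components at $E$ of the $\bar h_i$, with $i<k$ and $E_i=E$, form a basis of it.

Let $E=E_k$. The largest degree occurring in $W^E_{k+1}$ at the ball $B_k$ is $s_k$. By stability the same holds at every ball of $E$. Hence $s_k$ is non-decreasing on the indices of $E$, and each value $s$ is taken by $N_E$ successive such indices. By a dimension count, the space $W^E_k$ consists of all elements of degree $<s$ just before these indices, and of all elements of degree $\le s$ just after them.

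Let $g_k$ be the mean of the conjugates of $h_k$. It is monic and lies in $R[y]$. It satisfies $w(g_k)\ge\la_k$, with $w_B(g_k)>\la_k$ at the vertices before $E_k$. Also $v_{B_*}(g_k)\ge k\rho_*$, because all the roots of $h_k$ lie in $B_*$. Since $\deg(g_k-h_k)<k$, we get $w(g_k)=\la_k$ and $\bar g_k\equiv\bar h_k$ modulo $W_k$. So the $N_E$ forms $\bar g_k$ with $(E_k,s_k)=(E,s)$ have components of degree $\le s$ at $E$, which are independent modulo elements of degree $<s$. By (G2) they have degree $s$ at each ball of $E$, and the numbers $\la_k$ are distinct modulo $\Z$. With (G1) this proves the lemma. $\Box$

By Lemmas \ref{mon} and \ref{greedy}, for each term $T$ at a vertex $E$ there is a unique $k$ with $(E_k,s_k)=(E,s(T))$ and $\la_k\equiv t(T)$ modulo $\Z$. We call it the {\em index} of $T$. There is one primitive term of index $k$. We denote its monomial by $M_k$, its height by $t_k<0$ and its coefficient by $c_k\in R$. The terms of index $k$ have the monomials $x^jM_k$, with $j\ge0$.

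\begin{definition}\label{ess}
A term $T$ of index $k$ is {\em essential} if $t(T)<\la_k+\e-1$.
\end{definition}

There are $\la_k+\e-1-t_k\ge0$ essential terms of index $k$.

A reducible curve needs further monomials, which join its branches. The {\em monomials of $F_j$} are the monomials of $E$ if $F_j=\f_{(E,i)}$, and the powers of $x$ if $F_j=\f_0$. They form a topological basis of $\OO/(F_j)$. Their intersection multiplicities with $F_j$ are distinct, so they run over the semigroup $\Gamma_j$ of this branch. Let $\HH$ be the set of products
\[
F_1\cdots F_{j-1}\,M,\qquad 1\le j<r,
\]
where $M$ is a monomial of $F_j$ with $(M,F_j)_0\notin(F_{j+1}\cdots F_r,F_j)_0+\Gamma_j$. It has $\sum_{i<j}(F_i,F_j)_0$ elements, and it is empty for a branch. The exponents of the essential terms and of the elements of $\HH$ depend only on $\Theta$.

\section{Versality and equisingularity criteria}\label{versality}

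\subsection{The straight line condition in a miniversal unfolding}

Take a parameter $a_T$ for each essential term $T$ and a parameter $b_H$ for each $H\in\HH$. If $\e=1$, take also $b'_0,\dots,b'_{n-1}$. We write $c+a$ for the coefficients obtained by adding $a_T$ to the coefficient of $T$.

\begin{theorem}\label{main}
Let $f=x^\e F(c)$ be any germ of type $\Theta$, and set
\[
\FF=x^\e\Big(F(c+a)+\sum_{H\in\HH}b_H\,H(c+a)\Big)+\e\sum_{j<n}b'_j\,y^j .
\]
\begin{enumerate}
\item[(i)] $\FF$ is a miniversal unfolding of $f$.
\item[(ii)] Its equisingular stratum is the coordinate subspace defined by $b=0$, $b'=0$, and $a_T=0$ for all $T$ of negative height.
\end{enumerate}
\end{theorem}

We first study the derivatives of $F(c)$ in the algebra $V$. Set
\[
e_k=\frac1F\frac{\partial F}{\partial c_k}\in V_K,\qquad \omega=\e+\frac{xF_x}{F}\in V_K,
\]
so that $f_x/F=x^{\e-1}\omega$. The sum of $1/(y-\a)$ over the roots of $F$ is $F_y/F$, which vanishes in $V$. Hence, for any function $\xi$ with values in $\Kb$ and any $\b$ at which it is defined,
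\begin{equation}\label{shift}
\sum_\a\frac{\xi(\a)}{y-\a}=\sum_\a\frac{\xi(\a)-\xi(\b)}{y-\a}\quad\mbox{ in }V .
\end{equation}
Suppose that $\xi$ is defined on a set containing the roots of $F$ and satisfies there
\begin{equation}\label{lip}
\ord(\xi(\g)-\xi(\g'))\ge t+\ord(\g-\g').
\end{equation}
Taking $\b\in B$ and using (\ref{vlin}), we see that each summand on the right of (\ref{shift}) has $w_B\ge t$. So the sum has order $\ge t$.

\begin{lemma}\label{euler}
We have $w(\omega)=0$, and the component of $\bar\omega$ at $B$ is the positive constant $\e+v_B(F)$.
\end{lemma}
{\em Proof.} Let $\b=\b_B$. By (\ref{shift}), $xF_x/F=-\sum_\a x(\a-\b)'/(y-\a)$. If $\a\notin B$, the summand is $\ord(\a-\b)$ modulo terms of positive order. If $\a$ lies in the direction $\zeta$ of $B$, it is $-\rho_B\zeta/(z-\zeta)=\rho_B-\rho_Bz/(z-\zeta)$. As $\sum m_\zeta/(z-\zeta)$ vanishes modulo $q_B$, the total is $v_B(F)$ by (\ref{vlin}). $\Box$

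\begin{lemma}\label{motion}
Let $(E,i,M_k)$ be the primitive term of index $k$, and write $s_k=(i-1)n_E+j$ with $0\le j<n_E$. Then $w(e_k)=t_k$, and $\bar e_k$ vanishes at the vertices before $E$. At $B\in E$ it is a non-zero multiple of
\[
z^j/(z^{n_E}-\vartheta_i),
\]
where $z^{n_E}=\vartheta_i$ is the equation of the directions $(E,i)$.
\end{lemma}
{\em Proof.} Write $\partial=\partial/\partial c_k$ and $t=t_k$. For a root $\g$ of a semi-root $\chi$, set $\xi(\g)=-(\partial\chi)(\g)/\chi'(\g)$. Then $\partial\chi/\chi=-\sum\xi(\g)/(y-\g)$, and so $e_k=-\sum_\a\xi(\a)/(y-\a)$. The function $\xi$ vanishes outside the directions $(E,i)$.

We show that (\ref{lip}) holds on the roots of the semi-roots. If $\g$ is a root of $\chi=\f_{(E',i')}$ in the ball $B'\in E'$, call $\b=\b_{B'}$ its {\em parent}. Two distinct roots lie in different directions of some ball $B$. Each is joined to $\b_B$ by a chain of parents which involves only balls contained in $B$. Hence it is enough to prove
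\begin{equation}\label{parent}
\ord(\xi(\g)-\xi(\b))\ge t+\rho_{E'},
\end{equation}
which we do by induction on $E'$. By (\ref{ini}), $\ord\chi'(\g)=v_{E'}(\chi)-\rho_{E'}$.

If $(E',i')=(E,i)$, then $\xi(\b)=0$ and $\xi(\g)=M_k(\g)/\chi'(\g)$, which has order $t+\rho_E$. Otherwise consider the derivation $D=\partial+\xi(\b)\partial_y$. For a semi-root $\psi$ on the path to $E'$ we have
\[
\frac{D\psi}{\psi}(\g)=\sum_{\psi(\g')=0}\frac{\xi(\b)-\xi(\g')}{\g-\g'} .
\]
Here either $\g'=\b$, or $\g'\notin B'$ and $\ord(\g-\g')=\ord(\b-\g')$. By induction the sum has order $\ge t$. By Proposition \ref{straight}, every monomial in the expansion of $\chi$ has order $\ge v_{E'}(\chi)$ at $\g$, and $D$ kills its coefficient. Thus $\ord(D\chi)(\g)\ge t+v_{E'}(\chi)$. Since $\xi(\g)-\xi(\b)=-(D\chi)(\g)/\chi'(\g)$, we obtain (\ref{parent}). In particular $w(e_k)\ge t$.

Now let $B$ belong to $E$ or to an earlier vertex. Every $\a$ with $\xi(\a)\ne0$ lies in a ball $B''\in E$ and satisfies $\ord\xi(\a)\ge t+\rho_E$. If $B''\ne B$ then $v_B(y-\a)<\rho_E$, so $\xi(\a)/(y-\a)$ has $w_B>t$. This settles the earlier vertices.

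Let $B\in E$. Each direction $(E,i)$ of $B$ contains one root $\g$ of $\f_{(E,i)}$ and the same number $m$ of roots $\a$ of $F$. By (\ref{lip}), $\ord(\xi(\a)-\xi(\g))>t+\rho_E$ for these roots. So, modulo elements with $w_B>t$,
\[
e_k\equiv m\,\partial\f_{(E,i)}/\f_{(E,i)}=-mM_k/\f_{(E,i)} .
\]
We conclude by Lemma \ref{mon}(i) and (\ref{ini}), noting that $z^j\neq 0$ modulo $q_B$ since $j<d_E$. $\Box$

\begin{lemma}\label{ideal}
Let $I=(F/F_1,\dots,F/F_r)\subset\OO$.
\begin{enumerate}
\item[(i)] The polynomials $F_y$ and $\partial F/\partial c_k$ form an $R$-basis of the module of polynomials of degree $<n$ in $I$.
\item[(ii)] $\HH$ is a basis of $\OO/I$.
\end{enumerate}
\end{lemma}
{\em Proof.} The polynomials of degree $<n$ in $I$ are the sums $\sum h_jF/F_j$ with $\deg h_j<\deg F_j$, and the $h_j$ are unique. So (i) follows from Lemma \ref{coord} applied to $S=R[\eta]/(\eta^2)$, because $\partial F/\partial c_{-1}=-F_y$.

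Let $I_j$ be the analogous ideal for $F_j\cdots F_r$, and set $G_j=F_{j+1}\cdots F_r$. Then $I_r=\OO$, $I_j=(G_j)+F_jI_{j+1}$ and $G_j\in I_{j+1}$. As $F_j$ and $G_j$ are coprime, the sequence
\[
0\longrightarrow\OO/I_{j+1}\stackrel{F_j}{\longrightarrow}\OO/I_j\longrightarrow\OO/(F_j,G_j)\longrightarrow0
\]
is exact. The multiples of $G_j$ take on the branch $F_j$ the values $(G_j,F_j)_0+\Gamma_j$. Hence the monomials of $F_j$ with the other values form a basis of the last term, and (ii) follows. $\Box$

Let $\mathfrak I$ and $\mathfrak J$ be the images in $V_K$ of the ideals $I$ and $(f_x)$, divided by $F$. Since $F_y,f_x\in I$, Lemmas \ref{ideal} and \ref{greedy} give
\[
\mathfrak J=\bigoplus_kR\,x^{\e-1}\omega g_k\ \subset\ \mathfrak I=\bigoplus_kR\,e_k .
\]

\begin{proposition}\label{graded}
The forms $\bar e_k$ are linearly independent. For each $t$, consider the elements of order $t$ in the family
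\begin{equation}\label{family}
x^je_k\quad(x^jM_k\mbox{ essential}),\qquad x^{j+\e-1}\omega g_k\quad(j\ge0).
\end{equation}
Their leading forms are a basis of the space of coefficients of $x^t$ of the elements of $\mathfrak I$ of order $\ge t$. Consequently (\ref{family}) is a topological basis of $\mathfrak I$ over $\C$.
\end{proposition}
{\em Proof.} Fix a class modulo $\Z$ and a number $\la$. For the indices $k$ with $\la_k$ in this class, set $p_k=\bar\omega\bar g_k$ if $\la_k\le\la$, and $p_k=\bar e_k$ otherwise. We claim that the $p_k$ are linearly independent.

Each $p_k$ vanishes at the vertices before $E_k$. So it suffices to fix $B\in E$ and to consider the components at $B$ of the $p_k$ with $E_k=E$. Put $Z=z^{n_E}$. By Lemma \ref{greedy}(i), the numbers $s_k$ of these indices are, in increasing order of $k$,
\[
j,\ j+n_E,\ \dots,\ j+(m-1)n_E<d_E,
\]
for some $0\le j<n_E$ and some $m$. The condition $\la_k\le\la$ holds for an initial segment, say for the first $m'$ of them. By Lemmas \ref{greedy}(ii) and \ref{euler} and by (G1), these first components span the polynomials $z^jp(Z)$ with $\deg p<m'$. By Lemma \ref{motion} the others are multiples of $z^j/(Z-\vartheta_i)$, with $m'<i\le m$. Suppose that
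\[
z^j\Big(p(Z)+\sum_{m'<i\le m}\frac{\eta_i}{Z-\vartheta_i}\Big)\equiv0\pmod{q_B}.
\]
Clearing denominators gives a polynomial of degree $\le j+(m-1)n_E<d_E$ which is divisible by $q_B$. So it is zero. The $\vartheta_i$ being distinct, $p=0$ and all $\eta_i=0$. This proves the claim.

Take $\la<0$. Since different classes give different characters of $\Gal$, all the $\bar e_k$ are independent. The space in the statement therefore has the basis formed by the $\bar e_k$ with $t_k\equiv t$ and $t_k\le t$. For each such $k$, and for no other, the family (\ref{family}) contains one element of order $t$. Its leading form is $p_k$, for $\la=t+1-\e$. These elements lie in $\mathfrak I$ and have independent leading forms, so the latter are a basis. The last assertion follows by successive approximation. $\Box$

{\em Proof of Theorem \ref{main}.} We have $\OO/(F_y)=R[y]/(P)$. By Proposition \ref{graded}, the derivatives of $F(c+a)$ with respect to the $a_T$ form a basis of $I/(f_x,F_y)$. By Lemma \ref{ideal}(ii), they form with $\HH$ a basis of $\OO/(f_x,F_y)$. This proves (i) when $\e=0$. If $\e=1$, then $J+(x)=(x,y^n)$. Moreover $(J:x)=(f_x,F_y)$, because $x$ does not divide $f_x$. So the sequence
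\[
0\longrightarrow\OO/(f_x,F_y)\stackrel{x}{\longrightarrow}\OO/J\longrightarrow\OO/(x,y^n)\longrightarrow0
\]
is exact, and (i) follows again.

Let $\Sigma_0$ be the subspace described in (ii). By Proposition \ref{straight} we have $\Sigma_0\subset\Sigma$. As $\Sigma$ is smooth, it remains to show that the tangent vector of an arc in $\Sigma$ lies in $\Sigma_0$. The arc gives an equisingular family $f_\tau$, whose singular point we move to the origin.

We extend $L$ to a family of smooth curves $L_\tau$ as follows. If $\e=1$, we follow the branch $L$. If $\e=0$, the infinitely near points common to $L$ and $C$ are free, and they extend to sections along which the family is equimultiple. We take $L_\tau$ through these sections. Its intersection multiplicity with $f_\tau$ is then constant, by Noether's formula and semicontinuity.

After a change of coordinates depending on $\tau$ we have $L_\tau=\{x=0\}$. These changes modify $\dot f=\partial_\tau f_\tau|_{\tau=0}$ by an element of $J$. Write $f_\tau=x^\e U_\tau F_\tau$, where $U_\tau$ is a unit with $U_0=1$, and $F_\tau$ is a Weierstrass polynomial of degree $n$. The discriminant of $F_\tau$ has constant order $\mu(F_\tau)+n-1$. By the Abhyankar--Jung theorem the roots of $F_\tau$ are series in $\tau$ and $x^{1/N}$, for some $N$, and their differences are powers of $x$ times units. Hence $\xi(\a)=\dot\a$ satisfies (\ref{lip}) with $t=0$. It follows that
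\[
\frac{\dot f}{x^\e F}=\dot U-\sum_\a\frac{\dot\a}{y-\a}
\]
has order $\ge0$ in $V_K$. It lies in $\mathfrak I$, since the $e_k$ are a $K$-basis of $V_K$ with independent leading forms and negative orders. By Proposition \ref{graded} it is congruent modulo $\mathfrak J$ to a combination of the $x^je_k$ attached to essential terms of height $\ge0$. By (i), the tangent vector lies in $\Sigma_0$. $\Box$

\begin{corollary}\label{count}
The Milnor number and the modality of $f$ are
\[
\mu=\e n+\sum_{i<j}(F_i,F_j)_0+\sum_k(\la_k+\e-1-t_k),\qquad
\operatorname{mod}(f)=\sum_k\max\{0,\lfloor\la_k\rfloor+\e-1\}.
\]
\end{corollary}

A formula for the second number in terms of the resolution is known (see \cite{Mat}).

\begin{example}
Take $f=(y^2-x^3)^3-x^{10}$, the running example of \cite{GP}. The ball $B_*$ has radius $3/2$, and it contains two conjugate balls of radius $11/6$. The numbers $\la_k$ are $0,\frac32,3,\frac{29}6,\frac{19}3$. The miniversal unfolding is
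\[
\f=y^2-x^3-a_0-a_1x,\qquad \FF=\f^3-x^{10}-A_0-A_1y-A_2\f-A_3y\f,
\]
where $A_0,\dots,A_3$ are general polynomials in $x$ of degrees $11,8,11,8$. It has $\mu=44$ parameters. The equisingular stratum is spanned by the coefficients of the ten monomials $x^{10}$, $x^{11}$, $x^7\f,\dots,x^{11}\f$ and $x^6y\f,x^7y\f,x^8y\f$. The same monomials serve for every branch with semigroup $\langle6,9,20\rangle$.
\end{example}

\subsection{An equisingularity criterion over any base}

Suppose that $L$ is transversal to $C$. Then $\e=0$ and $\la_k\ge\rho_*\ge1$ for $k\ge1$. So only one term of negative height is not essential, namely the term $T_0$ of index $0$ and height $-1$. If $c_0=\theta x^m+\cdots$, its monomial is $x^{m-1}$.

\begin{theorem}\label{criterion}
Let $(A,\mathfrak m)$ be an Artinian local $\C$-algebra, and let $\tilde F\in A\{x\}[y]$ be a monic deformation of $F=F(c)$.
\begin{enumerate}
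\item[(i)] There are unique $\tilde c_{-1},\tilde c_k\in A\{x\}$, reducing to $0$ and $c_k$ modulo $\mathfrak m$, and unique $b_H\in\mathfrak m$, such that with $\f_0=y-\tilde c_{-1}$ we have
\[
\tilde F=F(\tilde c)+\sum_{H\in\HH}b_H\,H(\tilde c).
\]
\item[(ii)] A unique translation $x\mapsto x+x_0$, with $x_0\in\mathfrak m$, makes the coefficient of $T_0$ vanish. After it, $\tilde F$ is equisingular if and only if all the $b_H$ and all the coefficients of negative height vanish.
\end{enumerate}
\end{theorem}
{\em Proof.} By Lemma \ref{ideal}, the differential of the right hand side in (i) is an isomorphism onto the polynomials of degree $<n$. So (i) follows by induction on the length of $A$. If $\mathfrak m x_0=0$, the translation adds $x_0c_k'$ to $\tilde c_k$, and thus adds $m\theta x_0$ to the coefficient of $T_0$. The same induction gives the first assertion of (ii).

Let $\eta_1,\dots,\eta_q$ be a basis of $\mathfrak m$. Write the part of height $\ge0$ of $\tilde c-c$ as $\sum\eta_ic^{(i)}$. Enlarge the unfolding $\FF$ by replacing $c+a$ with $c+a+\sum\tau_ic^{(i)}$. The new family is versal, so its equisingular stratum is smooth, of the same codimension as that of $\FF$. By Proposition \ref{straight} it contains the subspace defined by the equations of Theorem \ref{main}(ii). Hence it is equal to this subspace. Up to a translation of $y$, the deformation $\tilde F$ is induced from this family. The inducing map sends $\tau_i$ to $\eta_i$, the $a_T$ of height $\geq 0$ to zero, and the other parameters to the coefficients listed in (ii). We conclude by Theorem \ref{wahl}. $\Box$

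\begin{remark}
For a deformation over an analytic germ, apply the theorem to the infinitesimal neighbourhoods of the base point. This gives $\mu-\operatorname{mod}(f)$ generators for the completed ideal of the equisingular stratum. A versal deformation shows that this number cannot be lowered. In contrast with Algorithm 3.10 of \cite{GP}, the curve may be reducible, the base may be non-reduced and the singular point may move. For a branch, $\HH$ is empty and the expansion in (i) needs only approximate roots and Euclidean divisions.
\end{remark}

\section{Simple normal forms}\label{normal}

Let $\mathcal K$ be a union of equivalence classes of functions. Following \cite[\S 15.0]{AGV}, a {\em polynomial normal form} for $\mathcal K$ is a polynomial family of polynomials $\Phi(a)$, $a\in\C^m$, with two properties:
\begin{enumerate}
\item[(a)] each class in $\mathcal K$ contains $\Phi(a)$ for a finite non-empty set of values of $a$;
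\item[(b)] $\Phi(a)\in\mathcal K$ for $a$ outside a hypersurface.
\end{enumerate}
It is {\em simple} if $\Phi(a)=\Phi(0)+\sum a_im_i$, where the $m_i$ are monomials in the coordinates. A {\em stabilization} of a function is its sum with a non-degenerate quadratic form in new variables. In two variables the $\mu$-constant strata are the equisingularity classes (see \cite{GLS}).

\subsection{Linearization of the unfolding}

\begin{proposition}\label{linear}
A polynomial automorphism, depending polynomially on the parameters, transforms a stabilization of $\FF$ into a family which is affine in $(a,b,b')$, each parameter multiplying one monomial. Over $\Sigma_0$ it fixes the origin.
\end{proposition}
{\em Proof.} Set $u_0=y$ and take variables $u_\k,u_\k^*$ for $\k\ne0$. Let $P_\k(x,u)$ be the right hand side of (\ref{expand}), with coefficients $c+a$ and with the semi-roots replaced by the variables $u$. Make the same replacement in $F_1\cdots F_r$ and in the elements of $\HH$, and set
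\[
\mathcal G=x^\e\Big(F_1\cdots F_r+\sum b_HH\Big)(x,u)+\e\sum_{j<n}b_j'y^j+\sum_{\k\neq 0} u_\k^*\,(u_\k-P_\k).
\]
If $r=1$ and $\e=0$, we omit the two variables attached to $F_1$ and write $P_\k$ in place of $F_1=\f_\k$. The family $\mathcal G$ has the required shape. The substitution $\tilde u_\k=u_\k-P_\k$ is triangular, and $u_\k\equiv\f_\k(c+a)$ modulo the ideal $(\tilde u)$. Hence
\[
\mathcal G=\FF(x,y)+\sum\tilde u_\k\big(u_\k^*+h_\k(x,y,\tilde u)\big),
\]
and we take the $u_\k^*+h_\k$ as new variables. Over $\Sigma_0$ the $P_\k$ vanish at the origin and the first summand of $\mathcal G$ has no linear part, so $h_\k(0)=0$. $\Box$

Here $c$ is taken to be polynomial, which is possible by finite determinacy.

\begin{theorem}\label{simple}
Let $\mathcal K$ be a $\mu$-constant stratum of functions of two variables. In a suitable number of variables, the stabilizations of the members of $\mathcal K$ have a simple normal form. Its number of parameters is the modality.
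\end{theorem}
{\em Proof.} We leave aside the node, which has no moduli.

{\bf Step 1: the choice of $L$.} If $C$ has a smooth branch, we take it as $L$. Otherwise we take $L$ with $(L,C)_0$ maximal. Any other member of $\mathcal K$ has a smooth curve in the same position: the corresponding branch, or a general smooth curve through the corresponding infinitely near points. So all members of $\mathcal K$ are equivalent to germs of one type $\Theta$.

Write $\rho_*=p/q$ in lowest terms. We have $d_{B_*}\ge q-1$ and $\la_k\ge k\rho_*$, with equality for $k\le d_{B_*}$. If $\e=0$ then $p\ge2$. Indeed, otherwise $F$ has a root $\zeta x^{1/q}+\cdots$ with $\zeta\ne0$, and $x-\zeta^{-q}y^q$ has a larger intersection multiplicity with $C$. It follows that no $\la_k$ equals $1$ when $\e=0$: we would have $k\le q/2$, hence $k\le d_{B_*}$ and $kp=q$. Therefore, in both cases, every term of height zero is essential except the one of index $0$. The coefficient of this term can be made equal to $1$ by rescaling $x$ and $y$.

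Let $\Phi(a)=x^\e F(c)$, where this coefficient is $1$, the essential terms $T$ of height $\ge0$ have coefficients $a_T$, and all the other coefficients vanish. Let $U$ be the complement of hyperplanes defined by Proposition \ref{straight}(b). For $a\in U$ we have $\Phi(a)\in\mathcal K$. We will check that $\Phi$ is a normal form. The theorem then follows from Proposition \ref{linear} and Corollary \ref{count}, since stably equivalent functions of two variables are equivalent.

{\bf Step 2: finiteness.} Suppose that $\Phi(a)\in\mathcal K$. Along a general line through $a$ the family is $\mu$-constant near $a$, hence equisingular. The $F_j$ remain Weierstrass polynomials of the same degrees. So $\Phi(a)$ has type $\Theta$, with the given numbering of the branches, and $a\in U$ by Lemma \ref{coord} and Proposition \ref{straight}. The values of $a\in U$ giving a fixed class form a constructible set. By Theorem \ref{main}(i) this set contains no curve, so it is finite.

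{\bf Step 3: a triangular vector field.} Fix the coefficients of height zero. Regard the coefficient of each term of height $t'>0$ as an indeterminate of weight $t'$. Let $N$ be a common multiple of the numbers $N_En_E$. Let $\mathcal A$ be the ring of series $\sum p_jx^j$, with $0\le j\in\frac1N\Z$, where $p_j$ is a polynomial of weighted degree $\le j$. It is a local ring with residue field $\C$, complete for the order in $x$, and stable under $x\partial_x$.

By induction on the vertices, $x^{-v_B(\f_{(E,i)})}\f_{(E,i)}$ lies in $\mathcal A[z]$ for $B\in E$. Hensel's lemma and (\ref{ini}) show that its roots in $B$ have their coordinate $z$ in $\mathcal A$. Hence $\g-\g'\in x^{\ord(\g-\g')}\mathcal A^*$ for any two distinct roots of semi-roots. Hensel's lemma also gives $x^{-d_B\rho_B}Q_B\in\mathcal A[z]$. The computations in Lemmas \ref{greedy}, \ref{euler} and \ref{motion} use only ring operations, the action of $\Gal$, the operator $x\partial_x$ and inverses of elements with invertible reduction. Thus $x^{-\la_k}g_k$, $\omega$ and $x^{-t_k}e_k$ have coordinates in $\mathcal A$ in the bases $(z^s)$ of the $V_B$. By Proposition \ref{graded} the matrix of the $x^{-t_k}e_k$ is invertible over $\mathcal A$.

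Let $t>0$, and let $X$ be a linear combination with constant coefficients of the elements $x^{t-\la_k}\omega g_k$, where $\la_k\equiv t$ and $t\ge\la_k+\e-1$. Write $X=\sum X_k(c)e_k$. We have shown that $x^{t_k-t}X_k\in\mathcal A$. Consider the system
\[
dc_k/d\tau=X_k(c).
\]
The derivative of a coefficient of height $t'$ is zero if $t'<t$ and constant if $t'=t$. In general it is a polynomial in the coefficients of height $\le t'-t$. So for any initial value of type $\Theta$, successive integration gives a solution $c(\tau)$ whose coefficients are polynomials in $\tau$. By Proposition \ref{graded} we can choose $X$ so that all the non-essential coefficients of height $t$ vanish at $\tau=1$.

{\bf Step 4: the flow preserves the class.} Let $f_\tau=x^\e F(c(\tau))$. By construction
\[
\partial_\tau f_\tau=h\,\partial_xf_\tau+h'\,\partial_yf_\tau,
\]
where $h'\in R[y]$ and $h$ is a combination of the polynomials $x^{t-\la_k+1}g_k$. We check that $h$ and $h'$ vanish at the origin. Let $v=v_{B_*}$, the monomial valuation with $v(x)=1$ and $v(y)=\rho_*$.

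A summand $x^{t-\la_k+1}g_k$ has $v\ge1$ unless $\la_k=t+1$. In that case $k\ge1$ and its value is at least $k\rho_*$. If $k\le d_{B_*}$ then $k\rho_*=\la_k>1$. If $k>d_{B_*}$ then $k\geq q$, so $k\rho_*\ge1$. Hence $v(h)\ge1$. Now $v(\partial_\tau f_\tau)\ge v(f_\tau)$ and $v(\partial_yf_\tau)=v(f_\tau)-\rho_*$, so $v(h')\ge\rho_*$.

Thus the path of jets of $f_\tau$ is tangent to the orbits of the group of coordinate changes. These orbits have constant dimension, since $\mu$ is constant. By Mather's lemma \cite[Lemma 3.1]{Ma} and finite determinacy, $f_1$ is equivalent to $f_0$.

We apply Steps 3 and 4 to the positive heights in increasing order. After finitely many steps the germ agrees with some $\Phi(a)$, $a\in U$, modulo $x^{\mu+2}$. It is then equivalent to $\Phi(a)$. $\Box$

\begin{example}
Consider four cusps with distinct tangents, so that $\mu=53$. Take $L$ tangent to one of them. The numbers $\la_k$ are $0,\frac23,\frac43,2,3,4,5,6$. The stabilized stratum has the simple normal form
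\begin{gather*}
u_0u_1u_2u_3+u_0^*(u_0-y^3+x^2)+u_4^*(u_4-y+a_1x)+u_5^*(u_5-y+a_2x+a_3x^2)\\
+\,u_1^*(u_1-y^2+x^3p_1)+u_2^*(u_2-u_4^2+x^3p_2)+u_3^*(u_3-u_5^2+x^3p_3),
\end{gather*}
where the $u_i,u_i^*$ are twelve new variables and $p_i$ is a general polynomial in $x$ of degree $i+1$. There are $15$ parameters.
\end{example}

\subsection{The case of three variables}

We use superisolated singularities, as Luengo \cite{Lu} did to construct singular $\mu$-constant strata.

\begin{proposition}\label{three}
There is a $\mu$-constant stratum of functions of three variables which has no polynomial normal form, even after stabilization.
\end{proposition}
{\em Proof.} Consider germs $h_d+h_{d+1}+\cdots$, written as sums of homogeneous forms. Suppose that the projective curve $h_d=0$ has only nodes and that $h_{d+1}$ does not vanish at them. Then the Milnor number is $(d-1)^3$ plus the number of nodes \cite{Lu}. Let $\mathcal S$ be the set of such germs with $d=51$ for which the curve is irreducible of geometric genus $25$. Every smooth curve of genus $25$ has such a plane model. Hence there is a $\mu$-constant stratum $\mathcal K$ whose members in $\mathcal S$ give a dense subset of the moduli space $M_{25}$.

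Suppose that $\Phi$ is a polynomial normal form for the stabilizations of $\mathcal K$. Let $\Omega\subset\C^m$ be the constructible set of those $a$ for which $\Phi(a)$ is stably equivalent to a member of $\mathcal S$, and let $a_0\in\Omega$. By the splitting lemma with parameters, $\Phi(a)$ is equivalent to a stabilization of a germ $f_a$ in three variables. The $(d+1)$-jet of $f_a$ is a regular function of $a$ near $a_0$.

On a general line through $a_0$ the Milnor number is constant near $a_0$. By \cite{FP} the multiplicity is constant there too. So the terms of $f_a$ of degree $<d$ vanish identically. For $a$ near $a_0$ the tangent cone of $f_a$ is an irreducible nodal curve, and the form of degree $d+1$ does not vanish at its nodes. By the formula for $\mu$, the number of nodes is the same as at $a_0$ for general $a$. By semicontinuity this holds for all $a$ near $a_0$.

Thus $\Omega$ is open, and the normalization of the tangent cone defines a dominant morphism $\Omega\to M_{25}$. This is impossible, because $M_{25}$ is of general type \cite{HM}. $\Box$

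{\small
\begin{thebibliography}{GGGGG}

\bibitem[Abh]{Abh} {\sc Abhyankar, S.S.}, Irreducibility criterion for germs of analytic functions of two complex variables. {\em Adv. Math.} {\bf 74} (1989), 190--257.

\bibitem[A-M]{AM} {\sc Abhyankar, S.S., Moh, T.}, Newton--Puiseux expansion and generalized Tschirnhausen transformation I, II. {\em J. Reine Angew. Math.} {\bf 260} (1973), 47--83; {\bf 261} (1973), 29--54.

\bibitem[Al-MF]{AMF} {\sc Almir\'on, P., Moyano-Fern\'andez, J.J.}, The miniversal deformation of certain complete intersection monomial curves. arXiv:2310.20394.

\bibitem[AGV]{AGV} {\sc Arnold, V.I., Gusein-Zade, S.M., Varchenko, A.N.}, {\em Singularities of differentiable maps, Vol. I}. Birkh\"auser, 1985.

\bibitem[Bh]{Bh} {\sc Bhargava, M.}, $P$-orderings and polynomial functions on arbitrary subsets of Dedekind rings. {\em J. Reine Angew. Math.} {\bf 490} (1997), 101--127.

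\bibitem[BMP]{BMP} {\sc B\"ohm, J., Marais, M.S., Pfister, G.}, Classification of complex singularities with non-degenerate Newton boundary. arXiv:2010.10185.

\bibitem[CGL]{CGL} {\sc Campillo, A., Greuel, G.-M., Lossen, C.}, Equisingular calculations for plane curve singularities. {\em J. Symbolic Comput.} {\bf 42} (2007), 89--114.

\bibitem[FGM]{FGM} {\sc de Felipe, A.B., Gonz\'alez P\'erez, P.D., Mourtada, H.}, Resolving singularities of curves with one toric morphism. {\em Math. Ann.} {\bf 387} (2023), 1853--1902.

\bibitem[FB-P]{FP} {\sc Fern\'andez de Bobadilla, J., Pe\l ka, T.}, Symplectic monodromy at radius zero and equimultiplicity of $\mu$-constant families. {\em Ann. of Math.} {\bf 200} (2024), 153--299.

\bibitem[Ga]{Ga} {\sc Gabrielov, A.M.}, Bifurcations, Dynkin diagrams and modality of isolated singularities. {\em Funct. Anal. Appl.} {\bf 8} (1974), 94--98.

\bibitem[Ge-P]{GeP} {\sc Genzmer, Y., Paul, E.}, Moduli spaces for topologically quasi-homogeneous functions. {\em J. Singul.} {\bf 14} (2016), 3--33.

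\bibitem[GP]{GP} {\sc Gonz\'alez P\'erez, P.D.}, Approximate roots, toric resolutions and deformations of a plane branch. arXiv:0808.0158.

\bibitem[GLS]{GLS} {\sc Greuel, G.-M., Lossen, C., Shustin, E.}, {\em Introduction to singularities and deformations}. Springer, 2007.

\bibitem[H-M]{HM} {\sc Harris, J., Mumford, D.}, On the Kodaira dimension of the moduli space of curves. {\em Invent. Math.} {\bf 67} (1982), 23--86.

\bibitem[K-L]{KL} {\sc Kuo, T.-C., Lu, Y.C.}, On analytic function germs of two complex variables. {\em Topology} {\bf 16} (1977), 299--310.

\bibitem[Lo]{Lo} {\sc Loubani, J.}, Moduli spaces of a family of topologically non quasi-homogeneous functions. {\em Publ. Mat.} {\bf 63} (2019), 81--104.

\bibitem[Lu]{Lu} {\sc Luengo, I.}, The $\mu$-constant stratum is not smooth. {\em Invent. Math.} {\bf 90} (1987), 139--152.

\bibitem[Ma]{Ma} {\sc Mather, J.N.}, Stability of $C^\infty$ mappings IV. {\em Publ. Math. IH\'ES} {\bf 37} (1969), 223--248.

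\bibitem[Mat]{Mat} {\sc Mattei, J.-F.}, Modules de feuilletages holomorphes singuliers I: \'equisingularit\'e. {\em Invent. Math.} {\bf 103} (1991), 297--325.

\bibitem[PP]{PP} {\sc Popescu-Pampu, P.}, Approximate roots. {\em Valuation theory and its applications, Vol. II}, Fields Inst. Commun. 33, Amer. Math. Soc., 2003, 285--321.

\bibitem[P-W]{PW} {\sc Poteaux, A., Weimann, M.}, A quasi-linear irreducibility test in $\mathbf K[[x]][y]$. arXiv:1911.03551.

\bibitem[Sta]{Sta} {\sc Stainsby, H.D.}, Triangular bases of integral closures. {\em J. Symbolic Comput.} {\bf 87} (2018), 140--175.

\bibitem[Ste]{Ste} {\sc Stevens, J.}, Conjectures on stably Newton degenerate singularities. arXiv:1406.0328.

\bibitem[T]{T} {\sc Teissier, B.}, The monomial curve and its deformations. Appendix to O. Zariski, {\em Le probl\`eme des modules pour les branches planes}, Hermann, 1986.

\bibitem[Va]{Va} {\sc Varchenko, A.N.}, A lower bound for the codimension of the stratum $\mu=\mathrm{const}$ in terms of the mixed Hodge structure. {\em Moscow Univ. Math. Bull.} {\bf 37} (1982), no. 6, 30--33.

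\bibitem[Wa]{Wa} {\sc Wahl, J.}, Equisingular deformations of plane algebroid curves. {\em Trans. Amer. Math. Soc.} {\bf 193} (1974), 143--170.

\bibitem[W]{Wall} {\sc Wall, C.T.C.}, {\em Singular points of plane curves}. Cambridge University Press, 2004.

\end{thebibliography}}

\end{document}
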